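\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EN}{\mathcal{EN}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ul}{\underline}
\newcommand{\bs}{\backslash}

\begin{document}

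\title{Nearly holomorphic forms on $\SL_2$ and Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horinaga described the non-cuspidal nearly holomorphic automorphic forms on $\SL_2$ over a totally real field as a representation of the adele group.
We give a short proof of the full theorem, including weights one and two, by deciding directly which functions are constant terms.
One Poisson summation formula both produces the Eisenstein series and yields the relation satisfied by constant terms in weight one.
The proof uses no intertwining operators, and it does not use Shimura's structure theorem or his spanning theorem for Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}

An Eisenstein series of small weight may fail to be holomorphic, as the term $3/(\pi y)$ in $E_2$ shows.
Shimura's nearly holomorphic modular forms accommodate such series.
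By his structure theorem \cite[Theorem 5.2]{Sh87}, all nearly holomorphic Hilbert modular forms arise by differentiation from holomorphic forms and, over $\Q$, from $E_2$.
Pitale, Saha and Schmidt \cite{PSS} reproved the case of $\Q$ with $(\fg,K)$-modules.
Horinaga \cite{H1} then described the non-cuspidal part as a representation of the adele group, for every totally real field.
He later extended the description to $\mathrm{Sp}_{2n}$ under a regularity hypothesis, which for $n=1$ excludes weights one and two \cite{H2}, and he classified the archimedean modules that occur \cite{H3}.
Our aim is a simpler proof of the whole main theorem of \cite{H1}.

Let $F$ be a totally real field of degree $d$, with adele ring $\A=F_\infty\times\A_\fin$ and set of real places $\bfa$.
Let $G=\SL_2$ over $F$, let $K_\infty=\mathrm{SO}(2)^d$, and let $\fg=\mathfrak{k}+\fp_++\fp_-$ be the complexified Lie algebra of $G(F_\infty)$.
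By a \emph{module} we mean a $G(\A_\fin)\times(\fg,K_\infty)$-module.
An automorphic form is \emph{holomorphic} if $\fp_-$ kills it, and \emph{nearly holomorphic} if it is $\fp_-$-finite, that is, killed by a power of $\fp_-$.
The nearly holomorphic forms make up a module $\cN(G)$.
We write $\SN(G)$ for its cuspidal part and $\EN(G)$ for the orthogonal complement of $\SN(G)$ in $\cN(G)$.

For $\lambda\in\Z^d$, let $L(\lambda)$ be the irreducible $(\fg,K_\infty)$-module generated by a vector of weight $\lambda$ killed by $\fp_-$, and let $\chi_\lambda$ be its infinitesimal character.
Thus $\chi_\lambda=\chi_{\lambda'}$ exactly when $\lambda'_v\in\{\lambda_v,2-\lambda_v\}$ for all $v$.
Let $\EN(G,\chi_\lambda)$ be the generalized $\chi_\lambda$-eigenspace of $\EN(G)$; it will turn out to be a true eigenspace.
We abbreviate $(k,\dots,k)$ to $\ul{k}$.

Let $\fX_{(-1)^k}$ be the set of characters $\mu$ of $F^\times\bs\A^\times$ with $\mu_v=\sgn^k$ at all real places.
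These characters have finite order.
We write $I(\mu,s)=\bigotimes_v I_v(\mu_v,s)$ for the normalized principal series attached to $\mu|\cdot|^s$, and $I_\fin(\mu,s)$ for its finite part.
The next three statements together form Horinaga's theorem \cite[Theorem 3.8 and Theorems 1.4--1.6]{H1}.

\begin{thm}[non-parallel weights and weights at least three]\label{A}
If $\lambda\in\Z_{\geq1}^d$ is not of the form $\ul{k}$, then $\EN(G,\chi_\lambda)=0$.
For $k\geq3$,
\[
\EN(G,\chi_{\ul{k}})\cong\bigoplus_{\mu\in\fX_{(-1)^k}}I_\fin(\mu,k-1)\otimes L(\ul{k}).
\]
\end{thm}

For a binary quadratic space $V$ over $F$, let $R(V)$ be the theta lift of the trivial representation of $\mathrm{O}(V)$; see \S\ref{sec:local}.
Let $T$ contain one character from each pair $\{\mu,\mu^{-1}\}\subset\fX_{-1}$ with $\mu^2\neq\one$.

\begin{thm}[weight one]\label{B}
With $V$ ranging over the totally positive definite binary quadratic spaces over $F$ up to isometry,
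\[
\EN(G,\chi_{\ul{1}})\cong\bigoplus_{\mu\in T}\bigl(I_\fin(\mu,0)\otimes L(\ul{1})\bigr)\oplus\bigoplus_V R(V).
\]
\end{thm}

When $F=\Q$, let $E_{2,\A}$ be the adelic lift of the weight two, level one form
\begin{equation}\label{E2}
E_2(z)=\frac{3}{\pi y}-1+24\sum_{n\geq1}\sigma_1(n)e^{2\pi inz},
\end{equation}
and let $\Pi$ be the module that it generates (denoted by $\pi$ in \cite{H1}).

\begin{thm}[weight two]\label{C}
There is an isomorphism
\[
\EN(G,\chi_{\ul{2}})\cong
\begin{dcases}
\C\oplus\bigoplus_{\mu\in\fX_1}I_\fin(\mu,1)\otimes L(\ul{2})&\text{if $F\neq\Q$},\\
\Pi\oplus\bigoplus_{\one\neq\mu\in\fX_1}I_\fin(\mu,1)\otimes L(2)&\text{if $F=\Q$}.
\end{dcases}
\]
The module $\Pi$ sits in a non-split exact sequence
\[
0\longrightarrow\C\longrightarrow\Pi\longrightarrow I_\fin(\one,1)\otimes L(2)\longrightarrow0.
\]
\end{thm}

The proof in \cite{H1} rests on four substantial inputs:
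\begin{itemize}
\item Shimura's structure theorem;
\item Shimura's theorem that Eisenstein series span the complement of the cusp forms in weight one \cite[Theorem 8.3]{Sh85};
\item the meromorphic continuation of Eisenstein series, with the zeros and poles of the local intertwining operators;
\item the global results of Kudla and Rallis on $R(V)$ and its incoherent analogues \cite{KR88,KR94}.
\end{itemize}
We assume none of these.
We use two basic properties of automorphic forms (\S\ref{sec:red}), the classical facts about principal series and theta series listed in \S\ref{sec:local}, and textbook number theory, including $L(1,\mu)\neq0$.

The plan is to identify $\EN(G)$ with a module of constant terms and to work there throughout.
Near holomorphy can then be read off from weights, so no Fourier expansion of an Eisenstein series has to be computed.
One integration by parts disposes of the non-positive exponents.
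The main tool is the identity $\Theta_\Phi=\Theta_{\widehat\Phi}$ for the theta series of a Schwartz function on $\A^2$.
Integrated against a Hecke character, it gives the Eisenstein series of every weight $k\geq1$ as absolutely convergent integrals (Proposition \ref{exist}).
Integrated against a form of weight one, it gives a relation that replaces the spanning theorem (Proposition \ref{relation}).

Several ingredients are old.
The construction of Eisenstein series from $\Theta_\Phi$ by Tate's method, and the unfolding of integrals against $\Theta_\Phi$, are taken from Godement \cite{Go}; see also \cite[Chapter XIII]{La} and \cite[\S19]{Ja}.
The relation in weight one is of Maass--Selberg type, and such relations are usually derived from Green's formula (compare \cite{Sh85}).
Proposition \ref{shape} is a version of \cite[Proposition 3.7]{H1}, combined with the classical argument on units \cite[Chapter I, \S4]{Fr}.
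Lemma \ref{bounded} is the familiar obstruction to unitarity for $\mathfrak{sl}_2$.
The proof of Lemma \ref{coherent}(2) is the rank one case of the Fourier coefficient argument of Kudla and Rallis \cite{KR94}.
Our contribution is to show that these elementary devices suffice for the whole theorem.

The comparison with holomorphic forms in \cite{H1} also follows, now without appeal to the structure theorem.

\begin{cor}\label{D}
Let $\mathcal{H}(G)\subset\cN(G)$ be the submodule generated by the holomorphic forms.
If $F\neq\Q$, then $\mathcal{H}(G)=\cN(G)$.
If $F=\Q$, then $\cN(G)/\mathcal{H}(G)\cong L(2)$, with $G(\A_\fin)$ acting trivially.
\end{cor}

\section{Nearly holomorphic forms and their constant terms}

This section fixes notation and reduces the problem to one about constant terms.

\subsection{Definitions}
Put
\[
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
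r(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}.
\]
The matrices $n(u)$ and $m(a)$ form subgroups $N$ and $M$, and we set $B=MN$.
For finite $v$ let $K_v=\SL_2(\mathcal{O}_v)$.
With $K_\fin=\prod_{v<\infty}K_v$ and $K=K_\infty K_\fin$, we have $G(\A)=B(\A)K$.

A vector has \emph{weight} $\ell\in\Z^d$ if $r(\alpha)\in G(F_v)$ multiplies it by $e^{i\ell_v\alpha}$ for each $v\in\bfa$.
In the coordinates $n(x)m(\sqrt y)r(\alpha)$ on $G(F_v)$, the $v$-components of $\fp_+$ and $\fp_-$ are spanned by the complex conjugate operators
\begin{equation}\label{XY}
X_v=e^{2i\alpha}\Bigl(iy\partial_x+y\partial_y+\frac{\partial_\alpha}{2i}\Bigr),\qquad
Y_v=e^{-2i\alpha}\Bigl(-iy\partial_x+y\partial_y-\frac{\partial_\alpha}{2i}\Bigr).
\end{equation}
They change $\ell_v$ by $+2$ and $-2$ respectively, and together they generate $\fg$.

Let $\mathcal{Z}$ be the center of the enveloping algebra of $\fg$.
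The module $\cA(G)$ of automorphic forms consists of the smooth, $K$-finite, $\mathcal{Z}$-finite functions of moderate growth on $[G]=G(F)\bs G(\A)$.
We write $\langle\varphi,\varphi'\rangle=\int_{[G]}\varphi\,\overline{\varphi'}$.
Fix the character $\psi$ of $F\bs\A$ with $\psi_v(u)=e^{2\pi iu}$ for $v\in\bfa$, and give $\A$ the self-dual measure.
The Fourier coefficients of $\varphi$ are
\[
\varphi_\xi(g)=\int_{F\bs\A}\varphi(n(u)g)\psi(-\xi u)\,du\qquad(\xi\in F),
\]
and $\varphi_0$ is its constant term.

\subsection{Reduction to constant terms}\label{sec:red}
We need two standard facts \cite[\S\S I.2--I.3]{MW}.
\begin{itemize}
\item[(A1)] Cusp forms decay rapidly, and $\cA(G)=\cA_{\mathrm{cusp}}\oplus\cA_{\mathrm{cusp}}^\perp$ as a module.
\item[(A2)] The space $[G]$ has finite volume. For small $c>0$ it is covered by $\mathfrak{S}=\{n(u)m(a)\kappa : |a|\geq c,\ \kappa\in K\}$, and $\varphi-\varphi_0$ is bounded on $\mathfrak{S}$ for each $\varphi\in\cA(G)$.
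\end{itemize}
Define
\[
\cC=\{\varphi_0 : \varphi\in\cA(G)\text{ and $\varphi_0$ is $\fp_-$-finite}\}.
\]
Here $\varphi$ itself is not required to be nearly holomorphic.

\begin{lem}\label{reduce}
The constant term is an isomorphism of modules $\EN(G)\to\cC$.
\end{lem}

\begin{proof}
By (A1), $\cN(G)$ is the orthogonal direct sum of $\SN(G)$ and $\cN(G)\cap\cA_{\mathrm{cusp}}^\perp$.
The second summand is therefore $\EN(G)$.
By (A1) again, the constant term maps $\cA_{\mathrm{cusp}}^\perp$ isomorphically onto the module of all constant terms.
Now take $\fp_-$-finite vectors on both sides.
\end{proof}

\section{The structure of $\EN(G)$}

We now compute the module $\cC$.

\subsection{Induced representations and binary quadratic spaces}\label{sec:local}
The space $I(\mu,s)$ consists of the smooth $K$-finite functions $f$ on $G(\A)$ with
\[
f(n(u)m(a)g)=\mu(a)|a|^{s+1}f(g).
\]
For $v\in\bfa$ and $k\in\Z$, the functions $e_j=y^{k/2}e^{ij\alpha}$ with $j\equiv k\bmod2$ form a basis of $I_v(\sgn^k,k-1)$.
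By \eqref{XY},
\begin{equation}\label{ladder}
X_ve_j=\tfrac12(k+j)\,e_{j+2},\qquad Y_ve_j=\tfrac12(k-j)\,e_{j-2}.
\end{equation}
For $\mu\in\fX_{(-1)^k}$, let $J(\mu,k)$ be the module of $\fp_-$-finite vectors in $I(\mu,k-1)$, and put
\[
J_k=\bigoplus_{\mu\in\fX_{(-1)^k}}J(\mu,k).
\]
By \eqref{ladder}, $J(\mu,k)$ is the sum of the weight spaces with $\ell_v\geq k$ for all $v$, and $Y_v$ is injective on those with $\ell_v>k$.
Its infinitesimal character is $\chi_{\ul{k}}$.
For $k\geq1$ it is generated by its vectors of weight $\ul{k}$, and
\begin{equation}\label{J}
J(\mu,k)\cong I_\fin(\mu,k-1)\otimes L(\ul{k})\qquad(k\geq1).
\end{equation}
The spaces $J(\mu,k)$ are linearly independent, because $M(\A)$ acts on them from the left by distinct characters.

Next let $(U,Q)$ be a non-degenerate binary quadratic space over $F_v$, and let $\chi_U=(\,\cdot\,,-\det U)_v$ be its discriminant character.
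The Weil representation $\omega$ of $G(F_v)$ on the Schwartz space $\cS(U)$ satisfies
\begin{equation}\label{weil}
\omega(n(u))\Psi(x)=\psi_v(uQ(x))\Psi(x).
\end{equation}
The $K_v$-finite functions $g\mapsto\omega(g)\Psi(0)$ form a subrepresentation $R(U)$ of $I_v(\chi_U,0)$.
This is the model of the $\mathrm{O}(U)$-coinvariants of $\cS(U)$ used in \cite{H1}.
We quote three classical local facts; see \cite{KR92} for finite places and \cite{KR90} for real ones.
\begin{itemize}
\item[(L1)] For finite $v$, the $K_v$-fixed vector generates $I_v(\one,1)$. Indeed, the only proper non-zero subrepresentation is the Steinberg representation.
\item[(L2)] For finite $v$ and $\mu_v^2=\one$, one has $I_v(\mu_v,0)=\bigoplus_UR(U)$, where $U$ ranges over the isometry classes with $\chi_U=\mu_v$. Each $R(U)$ is irreducible.
\item[(L3)] For real $v$ and positive definite $U$, the space $R(U)\subset I_v(\sgn,0)$ is spanned by $e_1,e_3,\dots$, and $e_1$ comes from the Gaussian $e^{-2\pi Q}$.
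\end{itemize}
For a totally positive definite binary space $V$ over $F$, put $R(V)=\bigotimes_vR(V_v)$.
If $\Psi\in\cS(V(\A))$ is Gaussian at the real places, then
\begin{equation}\label{binary}
\vartheta_\Psi(g)=\sum_{x\in V}\omega(g)\Psi(x)
\end{equation}
is a classical binary theta series, and in particular an automorphic form \cite{We}.

\subsection{Main theorem}
We first locate $\cC$ inside the modules $J_k$.

\begin{prop}\label{shape}
The module $\cC$ is contained in $\bigoplus_{k\in\Z}J_k$.
\end{prop}

\begin{proof}
The group $F^\times\bs\A^\times$ acts on functions on $M(F)N(\A)\bs G(\A)$ by left translation through $m$, and this action commutes with right translations.
On such functions $\partial_x=0$, and $D_v=2y\partial_y$ generates the action of $\R_{>0}\subset F_v^\times$.

Let $f\in\cC$ have weight $\ell$.
By \eqref{XY}, the equation $Y_v^nf=0$ reads
\[
(D_v-\ell_v)(D_v-\ell_v+2)\cdots(D_v-\ell_v+2n-2)f=0.
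\]
The roots are simple.
Hence $f$ is a finite sum of eigenfunctions of $\R_{>0}^d\subset F_\infty^\times$, with characters $\prod_va_v^{k_v}$ where $k_v\in\ell_v-2\Z_{\geq0}$.

These eigenfunctions are right invariant under an open normal subgroup $K'$ of $K_\fin$.
Since $G(\A)=B(\A)K$, they are fixed by $O=\{a\in\A_\fin^\times : m(a)\in K'\}$.
The subgroup $F^\times\R_{>0}^dO$ has finite index in $\A^\times$.
We can therefore split them further into finitely many eigenfunctions of $F^\times\bs\A^\times$, all of weight $\ell$.

Let $\nu$ be the character of one of these.
For $\varepsilon$ in a subgroup of finite index of $\mathcal{O}_F^\times$, we have $1=\nu(\varepsilon)=\prod_{v\in\bfa}\varepsilon_v^{k_v}$.
By Dirichlet's unit theorem, all the $k_v$ equal one integer $k$.
As $m(-1)=r(\pi)$ is central, $\nu_v(-1)=(-1)^{\ell_v}=(-1)^k$ for $v\in\bfa$.
So $\nu=\mu|\cdot|^k$ with $\mu\in\fX_{(-1)^k}$, and the eigenfunction lies in $J(\mu,k)$.
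\end{proof}

\begin{lem}\label{bounded}
We have $\cC\cap J_k=0$ for $k<0$, and $\cC\cap J_0=\C$, the constant functions.
\end{lem}

\begin{proof}
Let $k\leq0$, and let $\mathcal{M}\subset\EN(G)$ be the submodule that corresponds to $\cC\cap J_k$.
Elements of $J_k$ are bounded on $\mathfrak{S}$, so by (A2) all elements of $\mathcal{M}$ are bounded.
We may thus integrate by parts on $[G]$.

Suppose that $0\neq\varphi\in\mathcal{M}$ has weight $\ell$ with $\ell_v>k$ for some $v$.
After applying a power of $Y_v$, we may assume that $\ell_v=k+2$.
Then \eqref{ladder} gives $Y_v\varphi\neq0$ and $X_vY_v\varphi=-k\varphi$.
This leads to the contradiction
\[
0<\langle Y_v\varphi,Y_v\varphi\rangle=-\langle X_vY_v\varphi,\varphi\rangle=k\langle\varphi,\varphi\rangle\leq0.
\]
So $\ul{k}$ is the only possible weight of $\mathcal{M}$.
It follows that every $X_v$ and $Y_v$ kills $\mathcal{M}$, and hence so does $\fg$.
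By strong approximation, $\mathcal{M}$ consists of constants.
Finally, the constants belong to $\cC\cap J(\one,0)$.
\end{proof}

For $k\geq1$ put $\cC_k=\cC\cap(J_k+J_{2-k})$.
In view of \eqref{J}, the following statement contains Theorems \ref{A}, \ref{B} and \ref{C}.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item The action of $\mathcal{Z}$ on $\EN(G)$ is semisimple. Only the characters $\chi_{\ul{k}}$ with $k\geq1$ occur, and $\EN(G,\chi_{\ul{k}})\cong\cC_k$.
\item For $k\geq3$, one has $\cC_k\cong J_k$.
\item With $V$ as in Theorem \ref{B}, one has $\cC_1\cong\bigoplus_{\mu\in T}J(\mu,1)\oplus\bigoplus_VR(V)$.
\item If $F\neq\Q$, then $\cC_2\cong\C\oplus J_2$. If $F=\Q$, then $\cC_2\cong\Pi\oplus\bigoplus_{\one\neq\mu\in\fX_1}J(\mu,2)$, and there is a non-split exact sequence $0\to\C\to\Pi\to J(\one,2)\to0$.
\end{enumerate}
\end{thm}

The next two subsections prepare the proof.

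\subsection{Eisenstein series}
The group $G(\A)$ acts on the Schwartz space $\cS(\A^2)$ through right multiplication on row vectors.
For $\Phi\in\cS(\A^2)$ and $t\in\A^\times$, put
\[
\widehat\Phi(x)=\int_{\A^2}\Phi(z)\psi(z_1x_2-z_2x_1)\,dz,\qquad \Phi_t(x)=|t|\,\Phi(tx).
\]
The map $\Phi\mapsto\widehat\Phi$ commutes with $G(\A)$, and it sends $\Phi_t$ to $(\widehat\Phi)_{1/t}$.
Moreover,
\begin{equation}\label{slice}
u\mapsto\widehat\Phi(0,u)\ \text{ is the Fourier transform of }\ P_\Phi(b)=\int_\A\Phi(b,u)\,du.
\end{equation}

For $k\geq1$, let $\cS_k$ be the space of $\Phi\in\cS(\A^2)$ of weight $\ul{k}$ such that
\begin{equation}\label{null}
\int_\A\Phi((0,u)g)\,du=0\qquad\text{for all $g\in G(\A)$}.
\end{equation}
This space is stable under $\Phi\mapsto\Phi_t$.
It is also stable under $\Phi\mapsto\widehat\Phi$, because \eqref{slice} and Fourier inversion give $\int\widehat\Phi(0,u)\,du=\int\Phi(0,u)\,du$ for every Schwartz function.
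Since the weight is not zero, each $\Phi\in\cS_k$ satisfies $\Phi(0)=\widehat\Phi(0)=0$.

For $\Phi\in\cS_k$, define
\[
\theta_\Phi(g)=\sum_{b\in F}\Phi((0,b)g),\qquad
\Theta_\Phi(g)=\sum_{x\in F^2}\Phi(xg)=\sum_{\gamma\in B(F)\bs G(F)}\theta_\Phi(\gamma g).
\]
Directly from the definition,
\begin{equation}\label{scale}
\theta_{\Phi_t}(n(u)m(a)g)=|a|\,\theta_{\Phi_{t/a}}(g).
\end{equation}

\begin{lem}\label{theta}
Let $\Phi\in\cS_k$.
\begin{enumerate}
\item We have $\Theta_\Phi=\Theta_{\widehat\Phi}$, and the constant term of this function is $\theta_\Phi+\theta_{\widehat\Phi}$.
\item For every $n$, both $\Theta_{\Phi_t}(g)$ and $\theta_{\Phi_t}(g)$ are $O(\min(|t|,|t|^{-1})^n)$. For $\Theta$ the implied constant has moderate growth in $g$. For $\theta$ it is uniform in $g\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first identity is Poisson summation on $\A^2$.
For the second, put $\Psi(x)=\Phi(xg)$ and note that $(b,b')n(u)=(b,bu+b')$.
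In the constant term at $g$, the vectors with $b=0$ contribute $\theta_\Phi(g)$, and the others contribute $\sum_{b\neq0}P_\Psi(b)$.
By \eqref{null} we may add the term $P_\Psi(0)=0$.
Poisson summation on $\A$ and \eqref{slice} then turn the sum into $\theta_{\widehat\Phi}(g)$.

(2) Modulo $F^\times$ and a compact set, $t$ is the real scalar $|t|^{1/d}\in F_\infty^\times$.
If $g_\fin$ stays in a compact set, only the points $x$ of a fixed lattice in $F_\infty^2$ then contribute.
So for all large $n$,
\[
\sum_{0\neq x\in F^2}|\Phi(txg)|\ll\bigl(|t|^{-1/d}\,\|g_\infty\|\bigr)^n.
\]
This settles both functions for $|t|\geq1$.
For $|t|\leq1$, Poisson summation replaces $t$ by $1/t$, and the same estimate applies.
For $\Theta$ we sum on $\A^2$, and the term at the origin vanishes because $\widehat\Phi(0)=0$.
For $\theta$ we sum on $\A$, and that term vanishes by \eqref{null}.
Uniformity on $K$ holds because $\Phi$ is $K$-finite.
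\end{proof}

Let $\nu=\mu|\cdot|^s$ with $\mu\in\fX_{(-1)^k}$ and $s\in\C$.
By the lemma, the integrals
\[
Z(\Phi,\nu)=\int_{F^\times\bs\A^\times}\theta_{\Phi_t}\,\nu(t)\,d^\times t,\qquad
E(\Phi,\nu)=\int_{F^\times\bs\A^\times}\Theta_{\Phi_t}\,\nu(t)\,d^\times t
\]
converge absolutely for every $s$, and they depend continuously on $s$.
Both have weight $\ul{k}$, and $Z(\Phi,\nu)\in I(\mu,s)$ by \eqref{scale}.

\begin{lem}\label{eis}
The function $E(\Phi,\nu)$ is an automorphic form with constant term $Z(\Phi,\nu)+Z(\widehat\Phi,\nu^{-1})$.
\end{lem}

\begin{proof}
The estimate for $\Theta$ used only $\Phi(0)=\widehat\Phi(0)=0$, so it also holds for all derivatives in $g$.
Thus $E(\Phi,\nu)$ is smooth, $K$-finite and of moderate growth.
On functions on $F_v^2=\R^2$, the Casimir element $\Omega_v$, suitably normalized, acts as $(x_1\partial_{x_1}+x_2\partial_{x_2}+1)^2-1$.
Hence $\Omega_v\Theta_{\Phi_t}=((t_v\partial_{t_v})^2-1)\Theta_{\Phi_t}$.
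Integration by parts in $t_v$ shows that $\Omega_v$ acts on $E(\Phi,\nu)$ by $s^2-1$, which gives $\mathcal{Z}$-finiteness.
The constant term comes from Lemma \ref{theta}(1), applied to $\Phi_t$.
\end{proof}

\begin{lem}\label{onto}
Let $k\geq1$ and $\mu\in\fX_{(-1)^k}$.
Every $f\in J(\mu,k)$ of weight $\ul{k}$ equals $Z(\Phi,\mu|\cdot|^{k-1})$ for some $\Phi\in\cS_k$.
\end{lem}

\begin{proof}
Choose a finite set $S$ of finite places and write $f=\bigotimes_{v\in\bfa}e_k\otimes f_S\otimes f^S$, where $f^S$ is unramified and $f^S(1)=1$.
We define $\Phi$ as a product of the following factors.
\begin{itemize}
\item At a finite place $v\notin S$, take the characteristic function of $\mathcal{O}_v^2$.
\item At $S$, put $\Phi_S((0,1)\kappa)=f_S(\kappa)$ for $\kappa\in K_S=\prod_{v\in S}K_v$, and put $\Phi_S=0$ off the compact open set $(0,1)K_S$. This is well defined, since $N$ is the stabilizer of $(0,1)$.
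\item At a real place, put $\Phi_v((0,\rho)r(\alpha))=h(\rho)e^{ik\alpha}$ for $\rho>0$, and $\Phi_v(0)=0$. Here $h\in C_c^\infty(\R_{>0})$ satisfies $\int h(\rho)\rho^{k-1}d\rho=1$ and, if $k$ is even, also $\int h(\rho)\,d\rho=0$.
\end{itemize}
For real $v$, the integral of $\Phi_v$ along a line through the origin is a multiple of $(1+(-1)^k)\int h=0$.
So $\Phi\in\cS_k$.

For $\kappa\in K_S$, the value $\Phi_S((0,t)\kappa)$ is $\mu(t)^{-1}f_S(\kappa)$ if $t\in\prod_{v\in S}\mathcal{O}_v^\times$, and it is zero otherwise.
Hence, for $s>0$ and $\kappa\in K$,
\begin{align*}
Z(\Phi,\mu|\cdot|^s)(\kappa)&=\int_{\A^\times}\Phi((0,t)\kappa)\,\mu(t)|t|^{s+1}d^\times t\\
&=c\,\Bigl(\int h(\rho)\rho^sd\rho\Bigr)^dL^S(s+1,\mu)\,f(\kappa).
\end{align*}
Here $c>0$ is independent of $s$ and $\kappa$, and $L^S$ is the Euler product over the finite places outside $S$.
Letting $s$ decrease to $k-1$, we obtain $Z(\Phi,\mu|\cdot|^{k-1})=c\,L^S(k,\mu)f$.

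The value $L^S(k,\mu)$ is finite and non-zero.
For $k\geq2$ this follows from the Euler product.
For $k=1$ the character $\mu$ is non-trivial, and it is the theorem of Dirichlet and Hecke.
It remains to rescale $\Phi$.
\end{proof}

\begin{prop}\label{exist}
Let $k\geq1$ and $\mu\in\fX_{(-1)^k}$.
For each $f\in J(\mu,k)$ there is an $f'\in J(\mu^{-1},2-k)$ with $f+f'\in\cC$.
\end{prop}

\begin{proof}
The vectors $f$ with this property form a submodule, so we may assume that $f$ has weight $\ul{k}$.
By Lemmas \ref{eis} and \ref{onto}, some automorphic form has constant term $f+f'$, where $f'\in I(\mu^{-1},1-k)$ has weight $\ul{k}$.
Since $k\geq2-k$, the vector $f'$ lies in $J(\mu^{-1},2-k)$.
In particular $f+f'$ is $\fp_-$-finite.
\end{proof}

\subsection{Constant terms in weight one}
For $k=1$ the exponents $k$ and $2-k$ coincide, and Lemma \ref{bounded} gives no upper bound for $\cC_1$.
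At non-quadratic characters, the bound comes from the identity $\Theta_\Phi=\Theta_{\widehat\Phi}$.

\begin{prop}\label{relation}
Let $f=\sum_{\nu\in\fX_{-1}}f_\nu\in\cC_1$, where $f_\nu\in J(\nu,1)$.
If $f_{\mu^{-1}}=0$, then $f_\mu=0$.
\end{prop}

\begin{proof}
Taking weight components and applying the operators $Y_v$, we may assume that $f$ has weight $\ul{1}$.
Write $f=\varphi_0$ with $\varphi\in\cA(G)$, and let $(\,,\,)$ be the inner product of $L^2(K)$.
For $\Phi\in\cS_1$ and suitably normalized measures, unfolding and \eqref{scale} give
\[
\langle\varphi,\Theta_\Phi\rangle
=\int_K\int_{F^\times\bs\A^\times}f(m(a)\kappa)\,\overline{\theta_\Phi(m(a)\kappa)}\,\frac{d^\times a}{|a|^2}\,d\kappa
=\sum_\nu\bigl(f_\nu,Z(\Phi,\nu)\bigr).
\]
The unfolding is absolutely convergent.
Indeed, $\varphi(n(u)m(a)\kappa)$ is bounded by a constant times a power of $\max(|a|,|a|^{-1})$, while $\theta_\Phi(m(a)\kappa)$ decays rapidly at both ends by Lemma \ref{theta}(2).

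Apply this formula to $\Phi_t$ and to $(\widehat\Phi)_{1/t}$, which have the same series $\Theta$.
Since $Z(\Phi_t,\nu)=\nu(t)^{-1}Z(\Phi,\nu)$, we find that
\[
\sum_\nu\nu(t)\,\bigl(f_\nu,Z(\Phi,\nu)\bigr)=\sum_\nu\nu(t)^{-1}\bigl(f_\nu,Z(\widehat\Phi,\nu)\bigr)\qquad(t\in\A^\times).
\]
Both sums are finite, so the linear independence of characters yields
\[
\bigl(f_\mu,Z(\Phi,\mu)\bigr)=\bigl(f_{\mu^{-1}},Z(\widehat\Phi,\mu^{-1})\bigr).
\]
By Lemma \ref{onto} we can choose $\Phi$ with $Z(\Phi,\mu)=f_\mu$.
Then $f_{\mu^{-1}}=0$ forces $(f_\mu,f_\mu)=0$.
\end{proof}

We turn to quadratic characters.
By (L2) and (L3), there is a decomposition into irreducible modules
\begin{equation}\label{families}
\bigoplus_{\mu\in\fX_{-1},\ \mu^2=\one}J(\mu,1)=\bigoplus_{\mathbf{U}}R(\mathbf{U}),\qquad R(\mathbf{U})=\bigotimes_vR(U_v).
\end{equation}
Here $\mathbf{U}=(U_v)_v$ ranges over the families of isometry classes of local binary spaces such that $\prod_v\chi_{U_v}\in\fX_{-1}$, the real $U_v$ are positive definite, and almost every $R(U_v)$ has a non-zero $K_v$-fixed vector.
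The completions of a totally positive definite binary space $V$ form such a family, and we call these families \emph{coherent}.
By the Hasse--Minkowski theorem, a coherent family determines $V$ up to isometry.

\begin{lem}\label{coherent}
\leavevmode
\begin{enumerate}
\item If $\mathbf{U}$ is coherent, then $R(\mathbf{U})\subset\cC$.
\item If $R(\mathbf{U})$ embeds in $\cA(G)$, then $\mathbf{U}$ is coherent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathbf{U}$ come from $V$.
Since $V$ is anisotropic, \eqref{weil} shows that the theta series \eqref{binary} has constant term $g\mapsto\omega(g)\Psi(0)$.
These functions generate $R(V)$.

(2) Regard $R(\mathbf{U})$ as a submodule of $\cA(G)$.
Its subspace of weight $\ul{1}$ is $\bigotimes_{v<\infty}R(U_v)$, and it consists of holomorphic forms.
Take $\varphi\neq0$ in this subspace.
If $\varphi$ were equal to $\varphi_0$, it would be left invariant under $N(F_\infty)$ and its $G(F)$-conjugates.
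These generate the normal subgroup $G(F_\infty)$, so $\varphi$ would have weight zero.
Therefore $\varphi_\xi\neq0$ for some $\xi\in F^\times$.

The equations $Y_v\varphi_\xi=0$ give
\[
\varphi_\xi(g)=c(g_\fin)\prod_{v\in\bfa}y_v^{1/2}e^{i\alpha_v}e^{2\pi i\xi_v(x_v+iy_v)}
\]
for some function $c\neq0$.
Moderate growth forces $\xi$ to be totally positive.
After a translation by $G(\A_\fin)$, we may assume that $\varphi_\xi(1)\neq0$.

The linear form $\varphi'\mapsto\varphi'_\xi(1)$ is thus non-zero on some pure tensor in $\bigotimes_{v<\infty}R(U_v)$.
Let the factor at one finite place $v$ vary, and pull back along $\cS(U_v)\to R(U_v)$.
We obtain a non-zero distribution on $U_v$.
By \eqref{weil}, it is killed by each of the functions $\psi_v(uQ(x))-\psi_v(u\xi)$ with $u\in F_v$.
Its support therefore lies in $\{x : Q(x)=\xi\}$.
So $U_v$ represents $\xi$ at every finite place, as it does at the real places.

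Write the quadratic character $\prod_v\chi_{U_v}$ as $\prod_v(\,\cdot\,,\Delta)_v$ with $\Delta\in F^\times$.
A binary space is determined by its discriminant and one non-zero value.
Hence every $U_v$ is a completion of the global form $\xi(x_1^2-\Delta x_2^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $k\geq1$ and $\mu\in\fX_{(-1)^k}$, put
\[
\cC_k(\mu)=\cC\cap\bigl(J(\mu,k)+J(\mu^{-1},2-k)\bigr).
\]

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
The algebra $\mathcal{Z}$ acts on $J_k+J_{2-k}$ through $\chi_{\ul{k}}$, and these characters are distinct for $k\geq1$.
So (1) follows from Lemma \ref{reduce} and Proposition \ref{shape}.
For $k\geq2$, Proposition \ref{exist} shows that the projection to $J_k$ gives an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\cC\cap J_{2-k}\longrightarrow\cC_k\longrightarrow J_k\longrightarrow0.
\end{equation}
For $k\geq3$ the first term vanishes by Lemma \ref{bounded}, which proves (2).
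\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
For $\mu\in T$, the projection $\cC_1(\mu)\to J(\mu,1)$ is surjective by Proposition \ref{exist} and injective by Proposition \ref{relation}.
From any $f\in\cC_1$ we can therefore subtract elements of these modules so as to remove its components at all $\mu\in T$.
By Proposition \ref{relation}, the components at their inverses then vanish too.
Hence
\[
\cC_1=\bigoplus_{\mu\in T}\cC_1(\mu)\oplus\mathcal{Q},
\]
where $\mathcal{Q}$ is the intersection of $\cC$ with the module \eqref{families}.

By Lemma \ref{coherent}(1), $\mathcal{Q}$ contains every coherent summand of \eqref{families}.
Conversely, suppose that $\mathcal{Q}$ has non-zero projection to $R(\mathbf{U})$.
Since $\mathcal{Q}$ is semisimple, $R(\mathbf{U})$ embeds in $\mathcal{Q}$, and hence in $\cA(G)$ by Lemma \ref{reduce}.
Then $\mathbf{U}$ is coherent by Lemma \ref{coherent}(2).
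We conclude that $\mathcal{Q}=\bigoplus_VR(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
By Lemma \ref{bounded}, the sequence \eqref{exact} becomes $0\to\C\to\cC_2\to J_2\to0$.
So $\cC_2=\C\oplus W$ as a vector space, where $W$ is the sum of the weight spaces with $\ell_v\geq2$ for all $v$.
Each $Y_v$ changes only one coordinate of the weight.
If $d>1$, it cannot lead from a weight of $W$ to $\ul{0}$.
Thus $W$ is a submodule, and $\cC_2\cong\C\oplus J_2$.

Now let $F=\Q$.
The projection $\cC_2(\mu)\to J(\mu,2)$ is surjective by Proposition \ref{exist}.
By Lemma \ref{bounded}, its kernel is $\C$ for $\mu=\one$ and zero otherwise.
It follows that $\cC_2=\bigoplus_{\mu\in\fX_1}\cC_2(\mu)$, and it remains to identify $\cC_2(\one)$ with $\Pi$.

From \eqref{E2} and \eqref{XY} we get $Y_\infty E_{2,\A}=-3/\pi$.
In particular $\C\subset\Pi$.
Constants are orthogonal to cusp forms, so the cuspidal component of $E_{2,\A}$ is holomorphic.
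It vanishes, because $\SL_2(\Z)$ has no non-zero holomorphic cusp form of weight two.
Thus $\Pi\subset\EN(G)$.

By \eqref{E2}, the constant term of $E_{2,\A}$ is the sum of two non-zero $K_\fin$-fixed vectors of weight two, one in $J(\one,0)$ and one in $J(\one,2)$.
The second generates $J(\one,2)$ by (L1).
Hence the constant term maps $\Pi$ isomorphically onto $\cC_2(\one)$, and we obtain the exact sequence.
A submodule complementary to $\C$ would contain all vectors of weight two, including the generator $E_{2,\A}$.
So the sequence does not split.
\end{proof}

\subsection{Proof of Corollary \ref{D}}
The module of cusp forms is semisimple, and every non-zero submodule of $\SN(G)$ contains a non-zero holomorphic form.
Hence $\SN(G)\subset\mathcal{H}(G)$.
Every summand in Theorem \ref{main} other than $\Pi$ is also generated by holomorphic vectors.
This settles the case $F\neq\Q$.

Let $F=\Q$.
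The weight two subspace of $\Pi$ is isomorphic to $I_\fin(\one,1)$, and $Y_\infty$ maps it onto $\C$.
Let $I'$ be the kernel.
The holomorphic vectors of $\Pi$ form the space $\C\oplus I'$, which generates $\C\oplus(I'\otimes L(2))$.
Therefore
\[
\cN(G)/\mathcal{H}(G)\cong\bigl(I_\fin(\one,1)/I'\bigr)\otimes L(2),
\]
and $I_\fin(\one,1)/I'$ is the trivial representation.\qed

\end{document}
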